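\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Wip}{\mathrm{A}_+^1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ce}{\mathrm{C}}
\newcommand{\De}{\mathrm{D}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conjugate Bernstein functions and optimal rates]
{Conjugate Bernstein functions and optimal rates in mean ergodic theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gomilko, Haase and Tomilov on the decay
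of the Ces\`aro means of a bounded $C_0$-semigroup on the range of $g(A)$, where
$-A$ is the generator and $g$ is a Bernstein function. One elementary estimate
yields the rate when applied to $g$, and its optimality when applied to $z/g(z)$.
The argument also shows that the spectral hypothesis of the optimality theorem
can be weakened: it suffices that the range of $A$ is not closed.
\end{abstract}

\maketitle

\section{Introduction}

Let $-A$ generate a bounded $C_0$-semigroup $(T(s))_{s\ge0}$ on a complex Banach
space $X$. By the classical mean ergodic theorem, the Ces\`aro means
\[
\Ce_t(A)x:=\frac1t\int_0^tT(s)x\,\ud s \qquad (t>0)
\]
converge as $t\to\infty$ exactly for $x\in\ker(A)\oplus\overline{\ran}(A)$. When
this subspace is all of $X$, one speaks of a \emph{mean ergodic} semigroup.
Lin \cite{Lin} showed that the means converge in operator norm only if $\ran(A)$
is closed, so in general a rate of convergence requires a condition on $x$. For
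power-bounded operators such conditions were found by Derriennic and Lin
\cite{DL} in the case of polynomial rates, and by Gomilko, Haase and Tomilov
\cite{GHT1} for a large class of rates.

The semigroup case was settled in \cite{GHT}, whose main result has two halves.
The first \cite[Theorem 3.4]{GHT} attaches to each Bernstein function $g$ an
explicit function $r(t)$, comparable to $g(1/t)$, which bounds the decay of
$\Ce_t(A)y$ for $y\in\ran(g(A))$. The second \cite[Theorem 4.6]{GHT} says that no
faster rate holds on all of $\ran(g(A))$, provided that $g$ is special,
$tr(t)\to\infty$, and $0$ is an accumulation point of the spectrum of $A$.

In \cite{GHT} the first half is obtained by computing the measure whose Laplace
transform is the symbol of $g(A)\Ce_t(A)$, after a separate computation showing
that $g(A)$ is defined. Gomilko and Tomilov \cite[Section 3]{GT} later gave a
simpler proof of the upper bound for complete Bernstein functions, based on a
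resolvent formula for $g(A)$. For the second half we know only the original proof.
It starts from the structure theorem for the potentials of special Bernstein
functions \cite[Theorem 10.3]{SSV}, derives from it a lower bound for $\abs{g}$ on
the halfplane, transfers this bound to $A$ by the spectral inclusion theorem, and
ends with an argument in the graph norm of $A$.

\medskip

The proof below uses none of these steps. By definition, $g$ is special if
$z=g(z)g^*(z)$ for a second Bernstein function $g^*$. Now $I-\Ce_t(A)$ is
divisible by $A$, and the rates of $g$ and $g^*$ multiply to roughly $1/t$.
Hence any improvement of the rate for $g$, combined with the \emph{upper} estimate
for $g^*$, forces $\norm{\Ce_t(A)-\Ce_t(A)^2}\to0$. The intermediate value theorem
shows that this can happen only if $\ran(A)$ is closed.

Several ingredients come from earlier work. Lemma \ref{l.basic} is a Banach
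algebra form of the moment inequality for Bernstein functions of generators, see
Mirotin \cite{Mir} and \cite[Corollary 12.8]{SSV}. Bochner integration in this
algebra was used for a similar purpose in \cite{GT2}. The role of the threshold
$1/4$ for $\norm{Q-Q^2}$ in Lemma \ref{l.idem} is familiar from the work of
Esterle and Mokhtari on semigroups near the origin, see \cite{EM}, and the end of
that proof follows Lin's argument for the uniform ergodic theorem, cf.\
\cite{Lin} and \cite[Appendix A]{GHT}. The density argument for
$\rmo$-rates and the use of the uniform boundedness principle are as in
\cite{GHT}. What appears to be new is the deduction of optimality from the upper
estimate, and the resulting closed range criterion.

\medskip

The results are arranged as follows. We first prove the basic estimate and the
rate theorem, with its original constant (Theorem \ref{t.rate}). Then we prove
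optimality (Theorem \ref{t.opt}). Here the assumption $tr(t)\to\infty$
disappears, and the spectral condition may be replaced by non-closedness of
$\ran(A)$, which is also necessary (Remark \ref{r.conv}). Section \ref{s.ex}
treats a generator with one-point spectrum and shows that optimality can fail if
$g$ is not special. The Appendix recovers the criterion of \cite{GHT} in terms of
Abel summability.

\subsection{Some Notation}

Throughout, $X$, $A$ and $(T(s))_{s\ge0}$ are as above. The domain, range, kernel
and spectrum of $A$ are $\dom(A)$, $\ran(A)$, $\ker(A)$ and $\sigma(A)$. We put
\[
M:=\sup_{s\ge0}\norm{T(s)},\qquad Y:=\overline{\ran}(A),\qquad R:=(I+A)^{-1},
\]
and $\C_+:=\{z\in\C \mid \re z>0\}$. Results of \cite{GHT} are numbered as in the
arXiv version.

\section{Preliminaries}

\subsection{Laplace Transforms}

Let $\Wip$ be the set of functions $h(z)=\int e^{-sz}\,\nu(\ud s)$ on $\C_+$,
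where $\nu$ is a bounded complex Radon measure on $[0,\infty)$. With the norm
$\norm h:=\abs\nu([0,\infty))$ it is a commutative Banach algebra, and
$\abs{h(z)}\le\norm h$. For $t>0$ the functions
\[
\rho(z):=\frac1{1+z},\qquad \Ce_t(z):=\frac1t\int_0^te^{-sz}\,\ud s,\qquad
\De_t(z):=\frac1t\int_0^t\Big(1-\frac st\Big)e^{-sz}\,\ud s
\]
belong to $\Wip$ and have norm at most $1$. They satisfy
\begin{equation}\label{e.id}
z\rho=1-\rho,\qquad tz\Ce_t=1-e^{-tz},\qquad tz\De_t=1-\Ce_t,
\end{equation}
and therefore
\begin{equation}\label{e.norms}
\norm{z\rho}\le2,\qquad \norm{z\Ce_t}\le2/t,\qquad \norm{z\De_t}\le2/t.
\end{equation}
Since $\norm{t\Ce_t-s\Ce_s}=\abs{t-s}$, the map $t\mapsto\Ce_t$ is norm continuous
on $(0,\infty)$.

\subsection{Functional Calculus}

For $h$ and $\nu$ as above, put $h(A)x:=\int T(s)x\,\nu(\ud s)$. This is the
Hille--Phillips calculus \cite[Chapter XV]{HP}. It is an algebra homomorphism with
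$\norm{h(A)}\le M\norm h$ and $\rho(A)=R$, and each $h(A)$ leaves $Y$ invariant.

If $f$ is holomorphic on $\C_+$ and $f\rho\in\Wip$, the extended calculus used in
\cite{GHT} defines $f(A):=R^{-1}(f\rho)(A)$, see \cite[Chapter 1]{Haa}. That is,
\begin{equation}\label{e.def}
x\in\dom(f(A))\ \text{ and }\ f(A)x=y\quad\iff\quad (f\rho)(A)x=Ry.
\end{equation}
For $f(z)=z$ one gets back $A$. If $h$ and $fh$ are in $\Wip$, then
$h(A)(f\rho)(A)=(f\rho)(A)h(A)=R\,(fh)(A)$. As $R$ is injective, this gives
\begin{equation}\label{e.prod}
h(A)f(A)\subseteq f(A)h(A)=(fh)(A).
\end{equation}
In particular, by \eqref{e.id},
\begin{equation}\label{e.ces}
t\Ce_t(A)A\subseteq I-T(t),\qquad t\De_t(A)A\subseteq tA\De_t(A)=I-\Ce_t(A).
\end{equation}
Thus $\norm{\Ce_t(A)y}=\rmO(1/t)$ for $y\in\ran(A)$, and $\Ce_t(A)y\to0$ if and
only if $y\in Y$.

\subsection{Bernstein Functions}

A \emph{Bernstein function} $g\sim(a,b,\mu)$ is a function of the form
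\[
g(z)=a+bz+\int_{(0,\infty)}(1-e^{-sz})\,\mu(\ud s)\qquad(\re z\ge0),
\]
where $a,b\ge0$ and $\mu$ is a positive measure with
$\int\min(s,1)\,\mu(\ud s)<\infty$, see \cite[Theorem 3.2]{SSV}. Note that
$a=g(0+)$. The associated \emph{rate function} is
\[
r(t)=r[g](t):=\frac a2+\frac bt+\int_{(0,\infty)}\min(s/t,1)\,\mu(\ud s)
\qquad(t>0).
\]
From $\frac12\min(u,1)\le1-e^{-u}\le\min(u,1)$ for $u\ge0$ we get
\begin{equation}\label{e.comp}
\tfrac12\,r(t)\le g(1/t)\le2\,r(t)\qquad(t>0).
\end{equation}
One calls $g$ \emph{special} if there is a Bernstein function $g^*$, its
\emph{conjugate}, with $g(z)g^*(z)=z$ for $z>0$, and hence for $\re z\ge0$. All
non-zero complete Bernstein functions are special \cite[Proposition 7.1]{SSV}.

\section{Estimating Rates in Terms of the Representing Measure}

The following estimate is used for both halves of the theorem.

\begin{lemma}\label{l.basic}
Let $g\sim(a,b,\mu)$ be a Bernstein function and $t>0$. Suppose that
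$h,zh\in\Wip$, $\norm h\le1$ and $\norm{zh}\le2/t$. Then $gh\in\Wip$ and
$\norm{gh}\le2r[g](t)$.
\end{lemma}

\begin{proof}
For $s>0$ let $k_s:=(1-e^{-sz})h=s\Ce_s\cdot zh$. The first expression has norm at
most $2$. The second has norm at most $2s/t$ and is continuous in $s$. Hence
\[
ah+b\,zh+\int_{(0,\infty)}k_s\,\mu(\ud s)
\]
exists in $\Wip$, with a Bochner integral, and has norm at most $2r[g](t)$.
Evaluation at points of $\C_+$ shows that it equals $gh$.
\end{proof}

By \eqref{e.norms} the lemma applies to $\Ce_t$, to $\De_t$, and (with $t=1$) to
$\rho$. The last choice shows that $g(A)$ is defined, and by \eqref{e.prod}
\begin{equation}\label{e.G}
G:=(g\rho)(A)=g(A)R
\end{equation}
is a bounded operator with values in $\ran(g(A))$. The first choice gives
\cite[Theorem 3.4]{GHT}.

\begin{thm}\label{t.rate}
Let $g$ be a Bernstein function, $r=r[g]$, $x\in\dom(g(A))$ and $y=g(A)x$.
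\begin{itemize}
\item[a)] $\norm{\Ce_t(A)y}\le2Mr(t)\norm x$ for all $t>0$.
\item[b)] Suppose that $g(0+)=0$ and $tr(t)\to\infty$ as $t\to\infty$. If the
semigroup is mean ergodic, or merely $x\in\ker(A)\oplus Y$, then
$\norm{\Ce_t(A)y}=\rmo(r(t))$ as $t\to\infty$.
\item[c)] If $tr(t)=\rmO(1)$ as $t\to\infty$, then $y\in\ran(A)$ and
$\norm{\Ce_t(A)y}=\rmO(1/t)$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{e.prod} we have $\Ce_t(A)y=(g\Ce_t)(A)x$, so a) follows from Lemma
\ref{l.basic}.

For b), the operators $(g\Ce_t)(A)/r(t)$ have norm at most $2M$, so it suffices to
show that they tend to zero strongly on $\ker(A)$ and on $\ran(A)=\ran(AR)$. On
$\ker(A)$ they act as the scalar $g(0+)/r(t)=0$. On $\ran(AR)$ use
\[
\norm{(g\Ce_t)(A)AR}=\norm{(z\Ce_t)(A)G}\le2M\norm G/t=\rmo(r(t)).
\]

In c), the function $tr(t)=at/2+b+\int\min(s,t)\,\mu(\ud s)$ is bounded, so $a=0$
and $\int s\,\mu(\ud s)<\infty$. Then $h:=b+\int s\Ce_s\,\mu(\ud s)$ lies in
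$\Wip$ and $g=zh$. By \eqref{e.def}, $Ry=(z\rho)(A)h(A)x$, which means that
$y=Ah(A)x$. The estimate is contained in a).
\end{proof}

\begin{remark}
The identity $\norm{g\Ce_t}=2r(t)$ of \cite[Theorem 3.1]{GHT} also follows. For
$h=\Ce_t$, the measures representing $h$, $zh$ and $k_s$ have norms $1$, $2/t$ and
$2\min(s/t,1)$. All of them are $\ge0$ on $[0,t)$ and $\le0$ on $[t,\infty)$, so
no cancellation occurs in the proof of Lemma \ref{l.basic}.
\end{remark}

\section{Estimating Rates from Below by Means of the Conjugate Function}

We now apply Lemma \ref{l.basic} to $g^*$ and to the remaining function $\De_t$.

\begin{lemma}\label{l.defect}
Let $g$ be a special Bernstein function, $r=r[g]$, and $G$ as in \eqref{e.G}. Then
\[
\norm{\Ce_t(A)-\Ce_t(A)^2}\le8M\,\frac{\norm{\Ce_t(A)G}}{r(t)}+\frac{4M}t
\qquad(t>0).
\]
\end{lemma}

\begin{proof}
Since $1=\rho+z\rho$ and $1-\Ce_t=t\,gg^*\De_t$, we have
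\[
\Ce_t-\Ce_t^2=(tg^*\De_t)\cdot(\Ce_t\,g\rho)+(z\Ce_t)(1-\Ce_t)\rho .
\]
The last summand has norm at most $4/t$. By Lemma \ref{l.basic} and
\eqref{e.comp},
\[
\norm{tg^*\De_t}\le2t\,r[g^*](t)\le4t\,g^*(1/t)=\frac4{g(1/t)}\le\frac8{r(t)}.
\]
It remains to apply the Hille--Phillips calculus.
\end{proof}

The next lemma shows that the left-hand side rarely tends to zero.

\begin{lemma}\label{l.idem}
If $\norm{\Ce_t(A)-\Ce_t(A)^2}\to0$ as $t\to\infty$, then $\ran(A)$ is closed and
$0$ is not an accumulation point of $\sigma(A)$.
\end{lemma}

\begin{proof}
Write $P_t:=\Ce_t(A)$, and fix $\tau>0$ such that
$(1+M+M^2)\norm{P_t-P_t^2}<1/4$ for $t\ge\tau$. For these $t$, the operators
$Q_t:=P_\tau(I-P_t)$ satisfy
\[
\norm{Q_t}-\norm{Q_t}^2\le\norm{Q_t-Q_t^2}
=\norm{(P_\tau-P_\tau^2)(I-P_t)+P_\tau^2(P_t-P_t^2)}<\tfrac14 .
\]
So the continuous function $t\mapsto\norm{Q_t}$ omits the value $1/2$ on
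$[\tau,\infty)$. As $\norm{Q_\tau}<1/4$, it stays below $1/2$. Since $P_t\to0$
strongly on $Y$, letting $t\to\infty$ gives
\[
\norm{P_\tau y}\le\tfrac12\norm y\qquad(y\in Y).
\]
Hence $I-P_\tau$ is invertible on $Y$. By the second relation in \eqref{e.ces},
the restriction $A_Y:\dom(A)\cap Y\to Y$ of $A$ is then bijective. In particular,
$\ran(A)=Y$ and $\dom(A)=\ker(A)\oplus\dom(A_Y)$. Since $x=Rx+ARx$ for each
$x\in X$, we also have $X=\ker(A)\oplus Y$. Thus $A=0\oplus A_Y$, and
$\sigma(A)\setminus\{0\}$ lies in the closed set $\sigma(A_Y)$, which does not
contain $0$.
\end{proof}

The two lemmas yield optimality. Case (i) below contains
\cite[Theorem 4.6]{GHT}, where it is assumed in addition that $tr(t)\to\infty$ and
that $\epsilon$ is decreasing.

\begin{thm}\label{t.opt}
Let $g$ be a special Bernstein function and $r=r[g]$. Suppose that
\begin{itemize}
\item[(i)] $0$ is an accumulation point of $\sigma(A)$, or
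\item[(ii)] $\ran(A)$ is not closed.
\end{itemize}
Then for each $\epsilon:(0,\infty)\to(0,\infty)$ with
$\lim_{t\to\infty}\epsilon(t)=0$ there is $y\in\ran(g(A))$ such that
\[
\limsup_{t\to\infty}\frac{\norm{\Ce_t(A)y}}{\epsilon(t)r(t)}=\infty.
\]
\end{thm}

\begin{proof}
By Lemmas \ref{l.defect} and \ref{l.idem} there is a sequence $t_n\to\infty$ with
\begin{equation}\label{e.low}
\inf_n\,\norm{\Ce_{t_n}(A)G}/r(t_n)>0.
\end{equation}
Hence the norms of the operators $\Ce_{t_n}(A)G/(\epsilon(t_n)r(t_n))$ tend to
infinity. By the uniform boundedness principle these operators are unbounded at
some $x\in X$, and we take $y:=Gx$.
\end{proof}

\begin{remark}\label{r.conv}
Condition (ii) is necessary whenever the rate lies strictly between $1$ and $1/t$,
that is, whenever $r(t)\to0$ and $tr(t)\to\infty$. Indeed, in this case Theorem
\ref{t.rate}~a) gives $\ran(g(A))\subseteq Y$. If $\ran(A)$ is closed, then
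$\norm{\Ce_t(A)y}=\rmO(1/t)$ for all $y\in\ran(g(A))$, and the conclusion fails
for $\epsilon(t)=1/(tr(t))$. Taking $g(z)=z^{1/2}$, we also recover the known fact
that (i) implies (ii).
\end{remark}

\begin{remark}
Conjugation also shortens the original route. Since
$\abs{1-e^{-w}}\le\min(2,\abs w)\le3(1-e^{-\abs w})$ for $\re w\ge0$, every
Bernstein function satisfies $\abs{g(z)}\le3g(\abs z)$. If $g$ is special, the
same inequality for $g^*$ reads $g(\abs z)\le3\abs{g(z)}$. This is
\cite[Theorem 2.8]{GHT}, with $3$ in place of $3e$. In case (i) one can then get
\eqref{e.low} from the spectral inclusion $h(\sigma(A))\subseteq\sigma(h(A))$,
valid for $h\in\Wip$ \cite[Theorem 16.3.5]{HP}, by evaluating $h=\Ce_t\,g\rho$ at
small $\lambda\in\sigma(A)\setminus\{0\}$ with $t=1/\abs\lambda$.
\end{remark}

\section{Examples}\label{s.ex}

\subsection*{Fractional Powers of the Volterra Operator}

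For $0<\alpha<1$ the Bernstein function $z^\alpha$ is special, with conjugate
$z^{1-\alpha}$, and its rate is comparable to $t^{-\alpha}$. Let $X=L^2(0,1)$ and
$(Au)(\xi)=\int_0^\xi u$. Since $2\re\langle Au,u\rangle=\abs{\int_0^1u}^2$, the
semigroup generated by $-A$ is contractive. The range of $A$ is dense and proper.
Hence $\norm{\Ce_t(A)y}=\rmo(t^{-\alpha})$ for all $y\in\ran(A^\alpha)$, and by
Theorem \ref{t.opt} no fixed faster rate holds on this space. Here
$\sigma(A)=\{0\}$, so \cite[Theorem 4.6]{GHT} does not apply.

\subsection*{A Bernstein Function That Is Not Special}

Theorem \ref{t.opt} does not extend to all Bernstein functions. Put
$s_k:=(k!)^2$ and
\[
g(z):=\sum_{k\ge1}\frac{1-e^{-s_kz}}{k!},\qquad\text{so that}\qquad
r=\sum_{k\ge1}r_k,\quad r_k(t):=\frac{\min(s_k/t,1)}{k!}.
\]
Then $r(t)\to0$ and $tr(t)\to\infty$. Let $A$ be the diagonal operator on $\ell^2$
with entries $\lambda_n:=2\pi i/s_n$, $n\ge2$; it satisfies (i). The terms with
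$k\ge n$ in $g(\lambda_n)$ vanish, whence
\[
\abs{g(\lambda_n)}\le\abs{\lambda_n}\sum_{k<n}k!\le\frac{4\pi}{n\cdot n!}.
\]
Together with $\abs{\Ce_t(\lambda_n)}\le\min(s_n/t,1)$ this gives
\[
\frac{\norm{(g\Ce_t)(A)}}{r(t)}\le\sup_{n\ge2}\frac{4\pi}n\,\frac{r_n(t)}{r(t)}
\longrightarrow0\qquad(t\to\infty),
\]
because $r_n/r\le1$ and $r_n(t)/r(t)\to0$ for each fixed $n$. So the conclusion of
Theorem \ref{t.opt} fails for
$\epsilon(t):=1/t+\sup_{u\ge t}\norm{(g\Ce_u)(A)}/r(u)$.

\appendix

\section{}

For completeness we deduce \cite[Theorem 4.4]{GHT} from Theorem \ref{t.rate}. The
limit argument is the one used there.

\begin{cor}
Let $g\ne0$ be a Bernstein function with $g(0+)=0$, and let $\nu$ be a positive
Radon measure on $[0,\infty)$ with Laplace transform $1/g$. Suppose that
$x,y\in X$ and
\[
x_\alpha:=\int_{[0,\infty)}e^{-\alpha s}T(s)y\,\nu(\ud s)\longrightarrow x
\quad\text{weakly as }\alpha\searrow0.
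\]
Then $y=g(A)x$ and $\norm{\Ce_t(A)y}=\rmO(g(1/t))$ as $t\to\infty$. If
$tg(1/t)\to\infty$, then $\rmO$ can be replaced by $\rmo$.
\end{cor}

\begin{proof}
Write $h_\alpha(z):=h(z+\alpha)$. Then $(1/g)_\alpha\in\Wip$ and
$x_\alpha=(1/g)_\alpha(A)y$, so $(g\rho)_\alpha(A)x_\alpha=\rho_\alpha(A)y$. By
dominated convergence, $h_\alpha\to h$ in norm for each $h\in\Wip$. Since the
weakly convergent sequence $(x_{1/n})$ is bounded, we obtain $Gx=Ry$, that is,
$y=g(A)x$. The $\rmO$-estimate follows from Theorem \ref{t.rate}~a) and
\eqref{e.comp}. It implies that $y\in Y$, hence $x_\alpha\in Y$, and hence
$x\in Y$. The last assertion now follows from Theorem \ref{t.rate}~b).
\end{proof}

\end{document}
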